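\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Z{{\mathbb Z}}
\newcommand\Zo{\Z^2_{(\omega)}}
\newcommand\bp{{\mathfrak X}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\bb[1]{\bigl(#1\bigr)}
\newcommand\pc{p_{\mathrm c}}
\newcommand\Gop{G_{\omega,p}}
\newcommand\Gnop{G_{n,\omega,p}}

\begin{document}
\title{Line-of-sight percolation and the $4$-regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Select the points of $\Z^2$ independently with probability $\la/\omega$, and
join two selected points if they share a row or column and are at distance at
most $\omega$. Bollob\'as, Janson and Riordan proved that the critical value of
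$\la$ tends to $\log(3/2)$ as $\omega\to\infty$, and found the asymptotic
density of the infinite component. We give a short proof of their theorem, and
of its analogue for the finite grid and torus. Locally the graph behaves like
bond percolation on the $4$-regular tree with parameter $1-e^{-\la}$. Since a
supercritical tree grows faster than the plane, one round of sprinkling joins
up clusters of constant size, and no branching random walk is needed.
\end{abstract}

\section{Introduction and results}

Line-of-sight networks were introduced by Frieze, Kleinberg, Ravi and
Debany~\cite{FKRD} to describe wireless communication along the streets of a
city. For a positive integer $\omega$, the four {\em arms} of a site
$v\in\Z^2$ are the sets $\{v+u,v+2u,\ldots,v+\omega u\}$, where
$u=(\pm1,0)$ or $(0,\pm1)$. Let $\Zo$ be the graph on $\Z^2$ in which each site
is adjacent to the sites in its arms. Declare the sites {\em open}
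independently with probability $p$, and let $\Gop$ be the subgraph induced by
the open sites. We write $C_0$ for the component of the origin, taken to be
empty if the origin is not open, and set
$\theta(\omega,p)=\Pr(|C_0|=\infty)$.

The results of~\cite{FKRD} show that the critical probability $\pc(\omega)$ has
order $1/\omega$. Bollob\'as, Janson and Riordan~\cite{BJR} proved that
$\omega\pc(\omega)\to\log(3/2)$, and determined $\theta$ asymptotically. Their
answer involves a branching process $\bp_\la$. Put $q=1-e^{-\la}$, and let
$\Gamma$ be geometric, with $\Pr(\Gamma=j)=q^j(1-q)$ for $j\ge0$. In $\bp_\la$
the number of children is a sum of four independent copies of $\Gamma$ for the
initial particle, and of two for every other particle. Let $\phi(\la)$ be the
probability that $\bp_\la$ survives. The main theorem of~\cite{BJR} is the
following.

\begin{theorem}\label{th_1}
Fix $\la>0$, and let $p=\la/\omega$.

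(i) If $\la<\log(3/2)$, then there is an $a_\la>0$ such that, for all
sufficiently large $\omega$,
\[
 \Pr(|C_0|\ge k)\le \frac{\la}{\omega}e^{-a_\la(k-1)}
 \quad\text{for all }k\ge1.
\]
In particular, $\Gop$ then almost surely has no infinite component.

(ii) If $\la>\log(3/2)$, then for all sufficiently large $\omega$ the graph
$\Gop$ almost surely has exactly one infinite component, and
\[
 \theta(\omega,\la/\omega)\sim\phi(\la)\la/\omega
 \quad\text{as }\omega\to\infty.
\]
\end{theorem}

The hard part is the lower bound on $\theta$. In~\cite{BJR}, the exploration of
$C_0$ is coupled with a branching random walk in the plane. This walk is shown
to survive inside a large square, and to carry many particles from one side of
the square to another. The component is then steered from square to square, and
compared with oriented percolation. We know of no other earlier proof.

Our aim is to prove Theorem~\ref{th_1} without following where the component
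goes. We first compare $C_0$ with bond percolation on the $4$-regular tree with
parameter $q$; the constant $\log(3/2)$ is just the solution of $q=1/3$. It
follows that, for a large constant $r$, a proportion about $\phi(\la)$ of the
vertices can reach $r^3$ vertices within $r$ steps. But there are only
$O(r^2\omega)$ vertices within distance $r\omega$ of a square of side
$\omega/2$, so the vertices of this kind in the square fall into $O(\omega/r)$
clusters. These are so few that we can afford a union bound over all sets of
clusters. As every row meets every column, a sprinkling of extra vertices then
connects any two substantial sets of clusters in neighbouring squares, and the
Peierls argument finishes the proof.

The tools are not new. Sprinkling with a union bound over sets of clusters is
the method of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. It has been applied
to locally tree-like finite graphs by Alon, Benjamini and Stacey~\cite{ABS} and
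by Bollob\'as and Riordan~\cite{BRold}, among others. Our passage from pairs of
squares to the whole plane is the standard static one, used
in~\cite{BJRspread} for the spread-out model of Penrose~\cite{Penrose}; there
the local input is a general theorem on inhomogeneous random graphs, which does
not cover $\Gop$. Three ideas come from~\cite{BJR} itself: that an edge passing
over another vertex may be discarded, that an exploration should avoid lines it
has already used, and that two components may be joined where the rows of one
cross the columns of the other. The last is used there for the finite model,
once the branching random walk has produced components of order $\omega$. The
point here is that, by comparing $r^3$ with $r^2$, one may start from clusters
of constant size.

With little extra work we obtain the finite version of the theorem, whose
supercritical part is sketched in~\cite{BJR}. Let $\Gnop$ be the subgraph of
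$\Gop$ induced by the open sites of $[n]^2$, and let $\Gnop'\supset\Gnop$ be
the corresponding graph on the $n$ by $n$ torus. Write $C_1(G)$ for the maximum
order of a component of $G$, and `whp' for `with probability tending to $1$'.

\begin{theorem}\label{th_2}
Fix $\la>0$, let $\omega=\omega(n)$ and $p=\la/\omega$, and let $G$ be $\Gnop$
or $\Gnop'$.

(i) If $\la<\log(3/2)$, then there are constants $A_\la$ and $\omega_\la$ such
that $C_1(G)\le A_\la\log n$ whp as $n\to\infty$, provided
$\omega_\la\le\omega\le n$.

(ii) If $\la>\log(3/2)$, $\omega\to\infty$ and $n/\omega\to\infty$, then
$C_1(G)/(pn^2)\to\phi(\la)$ in probability.
\end{theorem}

(The normalization $pn^2=n^2\la/\omega$ is misprinted as $n\la/\omega$ in the
arXiv version of~\cite{BJR}.)

\section{Proofs}

Apart from elementary probability, we shall use three classical results. The
first and third are also quoted in~\cite{BJR}.
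\begin{itemize}
\item If $(Z_t)$ is a Galton--Watson process whose offspring distribution has
mean $b>1$ and finite variance, then, almost surely on the event of survival,
$Z_t/b^t$ has a positive limit~\cite[Section I.6]{AN}.
\item If $f$ is a function of $j$ independent indicator variables of mean $p$,
and changing one variable changes $f$ by at most $D$, then $\Var f\le jpD^2$.
This is a case of the Efron--Stein inequality~\cite{ES,Steele}.
\item For all $\omega$ and $p$, the graph $\Gop$ almost surely has at most one
infinite component~\cite{AKN,BK}; see also~\cite[p.~121]{BRbook}. We need this
only for the uniqueness assertion in Theorem~\ref{th_1}.
\end{itemize}

Let $T_q$ be the component of the root when each edge of the $4$-regular tree
is kept independently with probability $q$, and let $T_q(r)$ be the part of
$T_q$ within distance $r$ of the root.

Let $q=1-e^{-\la}$. View the tree as the Cayley graph of the free group on two
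generators, so that the edges at each vertex lead left, right, up and down. The
number of consecutive steps that can be taken in a given direction along kept
edges is distributed as $\Gamma$. Four such straight runs start at the root,
and two more start at right angles from each vertex reached in a run. Calling
the vertices reached in a run the children of its starting point, we obtain
$\bp_\la$, with the vertices of $T_q$ as its particles. Hence
\begin{equation}\label{phi}
 \phi(\la)=\Pr(|T_q|=\infty),\qquad q=1-e^{-\la}.
\end{equation}
This probability is $1-\sigma^4$, where $\sigma$ is the least non-negative
solution of $\sigma=1-q+q\sigma^3$. Thus $\phi(\la)=0$ if $q\le1/3$, that is,
if $\la\le\log(3/2)$, and otherwise
\[
 \phi(\la)=1-\Bigl(\sqrt{1/q-3/4}-1/2\Bigr)^4>0.
\]
In particular, $\phi$ is continuous. After its first generation, $T_q$ is a
Galton--Watson tree with the binomial offspring distribution $\Bi(3,q)$. So, by
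the first result quoted above, it almost surely grows exponentially if it is
infinite, and
\begin{equation}\label{growth}
 \Pr\bb{|T_q(r)|\ge r^3}\to\phi(\la)\quad\text{as }r\to\infty.
\end{equation}

\subsection{Upper bounds on component sizes}

Given that the origin is open, we grow a tree of {\em discovered} vertices from
it in breadth-first order. We {\em search} the four arms of the origin, and,
for every other discovered vertex, the three arms that do not point back to its
parent. Each search yields at most one child. We shall use two search rules,
one for the upper bound and one for the lower bound.

\begin{lemma}\label{l_up}
Given that the origin is open, $|C_0|$ is stochastically dominated by $|T_q|$,
where $q=1-(1-p)^\omega$.
\end{lemma}

\begin{proof}
To search an arm of $v$, test its sites in order of distance from $v$, stopping
at the first open one. If this site exists and is not yet discovered, it
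becomes a child of $v$.

With each vertex $v$, the discovered set eventually contains the nearest open
site in every arm of $v$ that has one; in the arm not searched, this is the
parent of $v$. Stepping along the arms, we see that it contains all neighbours
of $v$, so it is the whole of $C_0$. A search yields a child only if one of at
most $\omega$ previously untested sites is open. Whatever the history, this has
probability at most $q$.
\end{proof}

Let $p=\la/\omega$, so that $1-(1-p)^\omega\to1-e^{-\la}$. If $\la<\log(3/2)$,
fix $q_0$ with $1-e^{-\la}<q_0<1/3$. When $T_{q_0}$ is explored edge by edge,
its first $k-1$ vertices offer $3k-2$ edges to be tested. So, for all large
$\omega$ and all $k\ge2$,
\[
 p^{-1}\Pr(|C_0|\ge k)\le\Pr(|T_{q_0}|\ge k)\le\Pr\bb{\Bi(3k-2,q_0)\ge k-1}.
\]
The right-hand side does not depend on $\omega$, is less than $1$, and decays
exponentially in $k$ by the Chernoff bound. It is therefore at most
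$e^{-a_\la(k-1)}$ for some $a_\la>0$. The case $k=1$ being trivial, this proves
Theorem~\ref{th_1}(i).

For any $\la$, Lemma~\ref{l_up}, \eqref{phi} and the continuity of $\phi$ give
\begin{equation}\label{upper}
 \limsup_{\omega\to\infty}\omega\theta(\omega,\la/\omega)\le\la\phi(\la).
\end{equation}

\subsection{Lower bounds on component sizes}

Let $C_0(r)$ be the set of vertices of $\Gop$ within graph distance $r$ of the
origin.

\begin{lemma}\label{l_low}
Let $h=2\cdot3^r<\omega$. Given that the origin is open, $|C_0(r)|$
stochastically dominates $|T_q(r)|$, where $q=1-(1-p)^{\omega-h}$.
\end{lemma}

\begin{proof}
Grow the tree to depth $r$ only, so that fewer than $h$ vertices are
discovered. When searching an arm, skip each site for which the line through it
perpendicular to the arm contains a discovered vertex. Test the first
$\omega-h$ remaining sites in order, stopping at the first open one, which
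becomes a child.

The origin is always skipped, and we claim that no site is tested twice.
Indeed, consider a row or column $\ell$. No search runs along $\ell$ until a
first vertex $v$ is discovered on it. From then on, all searches perpendicular
to $\ell$ skip it. Hence a site tested along $\ell$ is never tested later
across $\ell$. Also, all further vertices discovered on $\ell$ come from
searches along $\ell$. These searches move away from $v$ in the two directions,
each starting where the previous one stopped, so they test disjoint sets of
sites. This proves the claim.

Thus each search yields a child with probability exactly $q$, whatever the
history, and the tree we find in $C_0(r)$ is distributed as $T_q(r)$.
\end{proof}

From now on, fix $\log(3/2)<\mu<\la$ and $0<\eps<\phi(\mu)/5$. Choose $c>0$ so
small that
\begin{equation}\label{cdef}
 (ec/\eps)^{\eps\mu/3}\le1/4,
\end{equation}
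and then, using \eqref{growth}, an integer $r$ so large that
\begin{equation}\label{rdef}
 \Pr\bb{|T_{1-e^{-\mu}}(r)|\ge r^3}>\phi(\mu)-\eps
 \quad\text{and}\quad
 \frac{20\mu}{r}\le\frac{(\la-\mu)c^2}{9}.
\end{equation}
All these quantities stay fixed as $\omega\to\infty$.

Colour each site {\em red} with probability $\mu/\omega$ and {\em blue} with
probability $(\la-\mu)/\omega$, all independently; a site may get both colours.
A site is coloured with probability at most $p=\la/\omega$, so we may assume
that all coloured sites are open.

Tile $\Z^2$ in the usual way with {\em squares} of $m$ by $m$ sites, where
$m=\lfloor\omega/2\rfloor\ge\omega/3$. Let $N=\mu m^2/\omega\ge\mu m/3$ be the
expected number of red sites in a square. For a square $Q$, let $Q^+$ be the
set of sites within $\ell_\infty$-distance $r\omega$ of $Q$, so
$|Q^+|\le9r^2\omega^2$. A {\em $Q$-cluster} is a component with at least $r^3$
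vertices of the subgraph of $\Zo$ induced by the red sites of $Q^+$. Let $L_Q$
be the set of sites of $Q$ lying in $Q$-clusters. Call $A\subset Q$ {\em heavy}
if $|A|\ge\eps N$ and $A$ is the intersection of $Q$ with a union of
$Q$-clusters.

Two squares $Q$, $R$ that share a side form a {\em bond} $QR$; the squares and
bonds make up a copy of the square lattice. The bond $QR$ is {\em good} if
\begin{itemize}
\item[(G1)] $|L_Q|,|L_R|\ge(\phi(\mu)-2\eps)N$, and
\item[(G2)] for all heavy $A\subset Q$ and $B\subset R$, some blue site of
$Q\cup R$ is equal or adjacent to a site of $A$, and equal or adjacent to a
site of $B$.
\end{itemize}
Otherwise it is {\em bad}.

\begin{lemma}\label{l_good}
The probability $\eta$ that a given bond is bad tends to $0$ as
$\omega\to\infty$.
\end{lemma}

\begin{proof}
We first show that whp a given square $Q$ has the following properties, all of
which depend on the red sites only:
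\begin{itemize}
\item[(a)] $|L_Q|\ge(\phi(\mu)-2\eps)N$;
\item[(b)] there are at most $10\mu\omega/r$ $Q$-clusters;
\item[(c)] every heavy subset of $Q$ meets more than $cm$ rows and more than
$cm$ columns.
\end{itemize}

A path of length at most $r$ starting in $Q$ stays in $Q^+$. The probability
$\Pr(|T_q(r)|\ge r^3)$ is a polynomial in $q$, and
$1-(1-\mu/\omega)^{\omega-h}\to1-e^{-\mu}$. So Lemma~\ref{l_low}, applied to
the red sites, and \eqref{rdef} give $\E|L_Q|\ge(\phi(\mu)-\eps)N$ for large
$\omega$. Since each arm is a clique, a new red site is adjacent to at most
four components of the red graph on $Q^+$, so it changes $|L_Q|$ by at most
$4r^3$. By the Efron--Stein inequality,
\[
 \Var|L_Q|\le 9r^2\omega^2\cdot\frac{\mu}{\omega}\cdot(4r^3)^2
 =O(\omega)=o(N^2),
\]
and (a) follows from Chebyshev's inequality.

The number of red sites in $Q^+$ is binomial with mean at most
$9r^2\mu\omega$, so whp it is at most $10r^2\mu\omega$. Dividing by $r^3$
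gives (b).

For (c), let $s=\lceil\eps N\rceil\ge\eps\mu m/3$. By \eqref{cdef}, a given set
of at most $cm$ rows of $Q$ contains $s$ or more red sites with probability at
most
\[
 (cN)^s/s!\le(ec/\eps)^s\le4^{-m}.
\]
There are only $2^m$ sets of rows, and the same applies to columns.

Now condition on the red sites, and suppose that $Q$ and $R$ both satisfy
(a)--(c). Then (G1) holds. If $A\subset Q$ and $B\subset R$ are heavy, then by
(c) at least $c^2m^2\ge c^2\omega^2/9$ sites lie in a row meeting $A$ and a
column meeting $B$. These sites belong to the rectangle $Q\cup R$, whose sides
have length at most $\omega$, so any one of them that is blue will serve in
(G2). By \eqref{rdef}, the probability that none is blue is at most
\[
 e^{-(\la-\mu)c^2\omega/9}\le e^{-20\mu\omega/r}.
\]
By (b) there are at most $2^{20\mu\omega/r}$ pairs $(A,B)$. Hence (G2) fails
with probability at most $(2/e)^{20\mu\omega/r}=o(1)$.
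\end{proof}

Let $F$ be a union of components of $\Gop$, and say that $F$ {\em occupies} a
square $Q$ if $|F\cap L_Q|\ge\eps N$. This property spreads along good bonds.

\begin{lemma}\label{l_spread}
If $F$ occupies $Q$ and the bond $QR$ is good, then
\[
 |F\cap L_R|\ge(\phi(\mu)-3\eps)N\ge2\eps N.
\]
In particular, $F$ occupies $R$.
\end{lemma}

\begin{proof}
Each $Q$-cluster or $R$-cluster is either contained in $F$ or disjoint from it.
So $A=F\cap L_Q$ is heavy. If the first inequality failed, then by (G1) the set
$B=L_R\setminus F$ would be heavy too. But then (G2) would give a path in
$\Gop$ from $F$ to its complement, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_1}(ii)]
Whether $QR$ is good depends only on the colours in the region $Q^+\cup R^+$.
As $m\ge\omega/3$, this region meets the regions of at most $K$ bonds (counting
$QR$ itself), where $K$ depends only on $r$. Among any $t$ bonds we can thus
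find at least $t/K$ with disjoint regions, so
\begin{equation}\label{bad}
 \Pr(\text{$t$ given bonds are all bad})\le\eta^{t/K}.
\end{equation}
Fix a square $Q$. If no infinite path of good bonds starts at $Q$, then $Q$ is
surrounded by a cycle in the dual lattice that crosses only bad bonds. At most
$t3^t$ dual cycles of length $t$ surround $Q$, so by Lemma~\ref{l_good} this
has probability at most $\sum_{t\ge4}t3^t\eta^{t/K}=o(1)$.

Suppose then that there is such a path, and let $F$ be the union of the finite
components of $\Gop$ that meet $Q$. Being finite, $F$ cannot occupy every
square on the path, so by Lemma~\ref{l_spread} it does not occupy $Q$. By (G1),
at least $(\phi(\mu)-3\eps)N$ sites of $Q$ therefore lie in infinite
components. Taking expectations,
\[
 m^2\theta(\omega,\la/\omega)\ge(1-o(1))(\phi(\mu)-3\eps)\mu m^2/\omega.
\]
Letting $\omega\to\infty$, then $\eps\to0$, and then $\mu\to\la$, we obtain
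\[
 \liminf_{\omega\to\infty}\omega\theta(\omega,\la/\omega)\ge\la\phi(\la).
\]
With \eqref{upper}, this is the required asymptotic formula. In particular,
$\theta(\omega,\la/\omega)>0$ for large $\omega$. An infinite component then
exists almost surely by Kolmogorov's $0$--$1$ law, and it is unique by the
third result quoted above.
\end{proof}

\subsection{The finite case}

\begin{proof}[Proof of Theorem~\ref{th_2}]
The proof of Lemma~\ref{l_up} works unchanged on the torus, so its bound
applies to the component of any site in $G$. For $\la<\log(3/2)$ and large
$\omega$ this gives $\Pr(C_1(G)\ge k)\le n^2e^{-a_\la(k-1)}$, and (i) follows
with $A_\la=3/a_\la$.

For (ii), put $X=C_1(G)/(pn^2)$. Counting the vertices in components of order
at least $k$, we have $\E X\le k/(pn^2)+\Pr(|T_q|\ge k)$, with $q$ as in
Lemma~\ref{l_up}. Since $pn^2\to\infty$ and $k$ is arbitrary,
$\limsup\E X\le\phi(\la)$. As $X\ge0$, it now suffices to show that
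$X\ge\phi(\la)-\delta$ whp for every $\delta>0$. For this we may take
$G=\Gnop$.

We keep the notation of the previous subsection. The squares $Q$ with
$Q^+\subset[n]^2$ form an $M$ by $M$ grid $\Lambda$, where $Mm\sim n$. For
bonds of $\Lambda$, Lemma~\ref{l_spread} holds with $G$ in place of $\Gop$, by
the same proof.

If two squares $Q,R\in\Lambda$ are not joined by a path of good bonds in
$\Lambda$, then they are separated by a minimal cut of $\Lambda$ consisting of
bad bonds. Such a cut is dual to a cycle or a path. If it has $t$ bonds, then
it comes within $\ell_\infty$-distance $t$ of $Q$ or $R$ in $\Lambda$. This is
clear if $t\ge M$. If $t<M$, then some row of $\Lambda$ within distance $t$ of
$Q$ and some column within distance $t$ of $R$ contain no bond of the cut;
since they meet, the cut must separate $Q$ from this row or $R$ from this
column. So there are $O(t^33^t)$ possible cuts of size $t$, and by \eqref{bad}
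the squares $Q$ and $R$ are joined with probability $1-o(1)$, uniformly in $Q$,
$R$ and $M$. By Markov's inequality, whp a given $Q\in\Lambda$ is joined to
$(1-o(1))M^2$ squares.

When this happens, let $F$ be a minimal union of components of $G$ that
occupies $Q$; there is one, by (G1). Applying Lemma~\ref{l_spread} along a good
bond at $Q$ and back, we get $|F\cap L_Q|\ge2\eps N$. If $F$ were split into
two smaller unions of components, one of them would still occupy $Q$, so $F$ is
a single component. By Lemma~\ref{l_spread} again,
\[
 |F|\ge(1-o(1))M^2(\phi(\mu)-3\eps)N=(1-o(1))(\phi(\mu)-3\eps)\mu n^2/\omega.
\]
Taking $\mu$ close to $\la$ and $\eps$ small completes the proof.
\end{proof}

\section{Discussion}

The only information used about the shape of a cluster is that $r$ steps cover
a distance of at most $r\omega$. This is enough because the constant $c$ in
\eqref{cdef} does not depend on $r$. Keeping two heavy sets apart costs a
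factor that is exponentially small in $\omega$, at a rate independent of $r$,
while the number of heavy sets is only $e^{O(\omega/r)}$. There is nothing
special about $r^3$: any subexponential function growing faster than $r^2$
would do.

The tree also explains one of the constants found in~\cite{BJR} in higher
dimensions. If each site of $\Z^d$ has $2d$ arms, then Lemmas~\ref{l_up}
and~\ref{l_low} suggest a comparison with the $2d$-regular tree. This is
critical when $1-e^{-\la}=1/(2d-1)$, which is exactly the value
$\la=\log\frac{2d-1}{2d-2}$ given there. However, the proof of
Lemma~\ref{l_good} uses the fact that every row meets every column, and so
would have to be modified for $d\ge3$. We have not treated this case, or the
other variants of the model considered in~\cite{BJR}.

\end{document}
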